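\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\Luk}{\text{\textbf{\L}}}

\numberwithin{equation}{section}

\begin{document}

\title[Joins of varieties of residuated lattices]{Joins of varieties of residuated lattices:\\
finite bases, knotted identities and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the join of two finitely based varieties of residuated lattices need not be finitely based.
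Equivalently, the intersection of two finitely axiomatizable substructural logics need not be finitely axiomatizable.
The first counterexamples are obtained by inflating a residuated lattice of height $3$.
We determine exactly which pairs of knotted identities have a finitely based join, and we prove that a join of finitely based varieties is finitely based whenever their intersection is commutative, is finitely generated, or consists of lattice-ordered groups.
In general, it is undecidable whether a join is finitely based.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The axiomatic extensions of the full Lambek calculus correspond to the varieties of (pointed) residuated lattices, and the correspondence reverses inclusions.
The theorems common to two substructural logics are thus described by the join of two varieties, and a logic is finitely axiomatizable exactly when its variety is finitely based.
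The monograph \cite{GJKO} covers this background.

A basic question is whether the join of two finitely based varieties of residuated lattices is again finitely based.
Galatos \cite{Gal04} found an infinite equational basis for every such join, and deduced a positive answer when both varieties are commutative.
Galatos, Olson and Raftery \cite{GOR}, working with residuated semilattices, obtained a positive answer inside every variety whose finitely subdirectly irreducible members form an elementary class.
These papers leave the general case open, and we know of no later progress on it.
Here we show that the answer is negative, already for the two varieties defined by $x \leq x^2$ and by $x^3 \leq x^2$.

In Section~\ref{s: joins} we reduce the problem to the construction of algebras in which each of the two axioms fails only locally, and the two failures are connected only by a long sequence of conjugations.
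The plan of placing two local failures far apart is not new: it goes back to the corresponding counterexample for lattices, due to J\'onsson \cite{Jon74} and to Baker.
Counterexamples are also known for normal modal logics \cite{vB83} and for additively idempotent semirings \cite{YRG}.

Section~\ref{s: construction} contains the main construction, which rests on an idea of Galatos and Zhuang \cite{GZ}.
They turn a monoid with an absorbing element $\top$ into a residuated lattice of height $3$, provided that the monoid is cancellative away from $\top$.
Separately, they inflate the elements of a cancellative monoid to chains, with a twisted multiplication.
We do both at once, starting from the monoid $\{1,k,\top\}$ with $k^2=\top$ and using direct products in place of chains.
Conjugation by an element lying over $k$ shifts the coordinates by one place, and the equation $k^2=\top$ prevents two shifts from being performed in one step.
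A variant of the construction gives integral counterexamples.

In Section~\ref{s: positive} we extend the commutative theorem of \cite{Gal04} in a way that puts a hypothesis only on the \emph{intersection} of the two varieties.
For example, the join of a finitely based commutative variety with any finitely based variety is finitely based.

In Section~\ref{s: knotted} we settle the problem for all pairs of knotted identities $x^r \leq x^s$.
Two incomparable knotted varieties have a finitely based join only when one is defined by $x \leq 1$ and the other by some $x \leq x^s$ with $s \geq 2$.
In particular, the logic common to contraction and mingle is not finitely axiomatizable.

Finally, in Section~\ref{s: undecidable} we feed residuated lattices of height $3$ built on groups into the construction, and show that no algorithm decides whether a join is finitely based.

\medskip

We now fix notation and recall the facts that we need.
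A \emph{residuated lattice} $\m R=(R,\mt,\jn,\cdot,\ld,\rd,1)$ is a lattice and a monoid in which the conditions $xy \leq z$, $y \leq x \ld z$ and $x \leq z \rd y$ are equivalent.
A monoid on a complete lattice expands to a residuated lattice iff its multiplication distributes over arbitrary joins on both sides \cite[Corollary~3.12]{GJKO}.
We write $\m 2$ for the residuated chain $0<1$, and $\Luk_3$ for the residuated chain $0<h<1$ with $h^2=0$.
The varieties of integral ($x \leq 1$) and of distributive residuated lattices are denoted by $\mathsf{IRL}$ and $\mathsf{DRL}$.

An element $a$ is \emph{negative} if $a \leq 1$, and $R^-$ is the set of negative elements.
A \emph{filter} of $R^-$ is a submonoid that is upward closed in $R^-$.
So the filter generated by a set $X$ consists of the negative elements that lie above a product of members of $X$.
For negative $a,b,c$ we have
\begin{equation}\label{eq: polar}
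(a \jn b)(a \jn c) = a^2 \jn ac \jn ba \jn bc \leq a \jn bc.
\end{equation}
In particular, $\{b \in R^-: a \jn b=1\}$ is a filter for every negative $a$.

The \emph{conjugates} of $x$ by $y$ are $\lambda_y(x)=(y \ld xy) \mt 1$ and $\rho_y(x)=(yx \rd y) \mt 1$.
An \emph{iterated conjugate of depth $d$} is obtained from $x \mt 1$ by applying $d$ maps of the form $\lambda_y$ or $\rho_y$, where the $y$'s may differ.
Since $\lambda_1(x)=x \mt 1$, depth $d$ subsumes all smaller depths.
Every iterated conjugate $\gamma$ is order-preserving and satisfies
\begin{equation}\label{eq: conj}
\gamma(1)=1 \quad\text{and}\quad \gamma(a)\gamma(b) \leq \gamma(ab) \quad\text{for negative } a,b.
\end{equation}

\begin{theorem}[\cite{BT}; see also {\cite[Chapter~3]{GJKO}}]\label{t: BT}
Let $X \subseteq R^-$ and let $\theta$ be the congruence of $\m R$ generated by $X \times \{1\}$.
A negative element is $\theta$-related to $1$ iff it belongs to the filter generated by the iterated conjugates of members of $X$.
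\end{theorem}

A term $p$ is \emph{negative} if $p \leq 1$ holds in all residuated lattices, and then $\V_p$ is the variety defined by $p=1$.
An inequality $s \leq s'$ is equivalent to $(s \ld s') \mt 1=1$, and finitely many equations of this form can be combined by a meet.
So the finitely based varieties are exactly the varieties $\V_p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joins and iterated conjugates}\label{s: joins}

Let $p$ and $q$ be negative terms, written in disjoint sets of variables.
We denote by $J_d$ the finite set of equations
\[
\gamma(p) \jn \delta(q) = 1,
\]
where $\gamma$ and $\delta$ are iterated conjugates of depth $d$ and the $2d$ conjugating elements are distinct new variables.
Note that $J_{d+1}$ implies $J_d$.

\begin{theorem}[\cite{Gal04}]\label{t: Galatos}
The variety $\V_p \jn \V_q$ is axiomatized by $\bigcup_{d} J_d$.
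\end{theorem}

By compactness, we get the following test.

\begin{corollary}\label{c: test}
The variety $\V_p \jn \V_q$ is finitely based iff it is axiomatized by $J_d$ for some $d$.
\end{corollary}

Given negative elements $e_0,\dots,e_n$ of a residuated lattice $\m R$, we set $e_i^+=e_{i-1} \jn e_i \jn e_{i+1}$, omitting the joinands whose index is out of range.
We say that $\m R$, with these elements, is a \emph{bridge of length $n$} for $(p,q)$ if:
\begin{enumerate}[label=(B\arabic*)]
\item $e_0 \jn \dots \jn e_n=1$;
\item $ye_i \leq e_i^+y$ and $e_iy \leq ye_i^+$, for all $y \in R$ and all $i$;
\item every value of $p$ in $\m R$ is above $e_1,\dots,e_n$, and every value of $q$ in $\m R$ is above $e_0,\dots,e_{n-1}$;
\item $\m R \notin \V_p \jn \V_q$.
\end{enumerate}
Informally, $p$ fails only at place $0$, $q$ fails only at place $n$, and one conjugation moves a failure by at most one place.

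\begin{lemma}\label{l: bridge}
If there are bridges for $(p,q)$ of arbitrarily large length, then $\V_p \jn \V_q$ is not finitely based.
\end{lemma}

\begin{proof}
Let $\m R$ be a bridge of length $n$.
If $e_i^+ \leq a$, then (B2) gives $ye_i \leq ay$ and $e_iy \leq ya$, so $e_i \leq \lambda_y(a)$ and $e_i \leq \rho_y(a)$.
Starting from (B3), it follows by induction on $d$ that, for $\gamma$ and $\delta$ of depth $d$, every value of $\gamma(p)$ is above the $e_i$ with $i>d$, and every value of $\delta(q)$ is above the $e_i$ with $i<n-d$.

If $n>2d$, then every index is of one of these two kinds, so $\m R$ satisfies $J_d$ by (B1).
By (B4), $J_d$ does not axiomatize the join.
As $d$ is arbitrary, Corollary~\ref{c: test} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inflating a residuated lattice of height 3}\label{s: construction}

A monoid with an absorbing element $\top$ is \emph{$\top$-cancellative} if each of $xy=xz \neq \top$ and $yx=zx \neq \top$ implies $y=z$.
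It is shown in \cite[Section~2]{GZ} that such a monoid becomes a residuated lattice when its elements other than $\top$ are made pairwise incomparable, $\top$ is placed above them, and an absorbing bottom $\bot$ is added.
We apply this to the monoid $\{1,k,\top\}$ with $k^2=\top$, and then replace $1$ and $k$ by large blocks, in the spirit of the semidirect products of \cite[Section~6.2]{GZ}.

\subsection{Construction}

Let $\m B$ and $\m C$ be non-trivial complete residuated lattices, and let $n \geq 2$.
We write $0$ for the least element of each, and view $\{0,1\}$ as a subset of both; these inclusions preserve products and arbitrary joins.
We consider the residuated lattice $\m A$ and the complete lattice $\m M$ given by
\begin{align*}
\m A &= \m A_0 \times \m A_1 \times \dots \times \m A_n = \m B \times \m 2^{\,n-1} \times \m C,\\
\m M &= \m M_1 \times \dots \times \m M_n = \m B \times \m 2^{\,n-2} \times \m C.
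\end{align*}
We regard $A$ and $M$ as disjoint, and denote their least elements by $0_A$ and $0_M$.
Both $A_{j-1}$ and $A_j$ are subsets of $M_j$.
So for $a \in A$ and $m \in M$ we can define $am, ma \in M$ by
\[
(am)_j=a_{j-1}m_j, \qquad (ma)_j=m_ja_j \qquad (1 \leq j \leq n),
\]
where the products are computed in $\m M_j$.
These two actions preserve arbitrary joins in each argument, and for all $a,b \in A$ and $m \in M$,
\begin{equation}\label{eq: bimodule}
1m=m=m1, \quad (ab)m=a(bm), \quad (am)b=a(mb), \quad (ma)b=m(ab).
\end{equation}

We build two algebras from these data; see Figure~\ref{f: two}.
Both extend the orders of $\m A$ and $\m M$, the multiplication of $\m A$, and the two actions.

The \emph{flat} algebra $\m F_n(\m B,\m C)$ is based on $A \cup M \cup \{\bot,\top\}$.
Here $\bot$ and $\top$ are new bounds, and every element of $A$ is incomparable to every element of $M$.
We set $mm'=\top$ for $m,m' \in M$, we make $\bot$ absorbing, and we set $\top x=x\top=\top$ for $x \neq \bot$.

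The \emph{stacked} algebra $\m S_n(\m B,\m C)$ is based on $A \cup M$.
Here every element of $M$ is below every element of $A$, and $mm'=0_M$ for $m,m' \in M$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-1,0) ellipse (0.55 and 0.8);
\draw (1,0) ellipse (0.55 and 0.8);
\node at (-1,0) {$A$};
\node at (1,0) {$M$};
\draw (-1,0.8) -- (0,1.6) -- (1,0.8);
\draw (-1,-0.8) -- (0,-1.6) -- (1,-0.8);
\filldraw[fill=white] (0,1.6) circle (2pt) node[above] {$\top$};
\filldraw[fill=white] (0,-1.6) circle (2pt) node[below] {$\bot$};
\draw (5,1) ellipse (0.55 and 0.8);
\draw (5,-1) ellipse (0.55 and 0.8);
\node at (5,1) {$A$};
\node at (5,-1) {$M$};
\draw (5,0.2) -- (5,-0.2);
\end{tikzpicture}
\caption{The flat algebra and the stacked algebra}
\label{f: two}
\end{figure}

\begin{theorem}\label{t: construction}
Both $\m F_n(\m B,\m C)$ and $\m S_n(\m B,\m C)$ are residuated lattices, and each has $\m A$ as a subalgebra.
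\end{theorem}

\begin{proof}
Both orders are complete lattices, and the identity of $\m A$ is an identity for both multiplications.
We check associativity and the law $x \bigvee Y=\bigvee xY$; the law on the other side is symmetric.

We start with the flat algebra.
A product of three factors, one of which is $\bot$, equals $\bot$ under both bracketings.
If no factor is $\bot$, and one factor is $\top$ or two factors are in $M$, then both bracketings give $\top$.
The other cases follow from \eqref{eq: bimodule} and the associativity of $\m A$.

For distributivity we may assume that $x \neq \bot$, $\bot \notin Y$ and $Y \neq \emptyset$.
If $x=\top$, or if $x \in M$ and $Y \subseteq M$, then both sides are $\top$.
In the other cases where $Y \subseteq A$ or $Y \subseteq M$, we use that the multiplication of $\m A$ and the actions preserve joins.
Otherwise $Y$ contains $\top$ or meets both $A$ and $M$.
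Then the same is true of $xY$; this is the $\top$-cancellativity of $\{1,k,\top\}$.
So both sides are $\top$.

In the stacked algebra $0_M$ is absorbing, and a product of three factors, two of which are in $M$, equals $0_M$ under both bracketings.
So associativity follows from \eqref{eq: bimodule} again.
Distributivity is clear if $Y \subseteq M$ or $Y \subseteq A$.
If $Y$ meets both blocks, then $Y \cap M$ contributes to neither side, because $m \leq a$ and $xm \leq xa$ for all $m \in M$ and $a \in A$.

Finally, let $a,b \in A$.
In both algebras, every $y \notin A$ with $ay \leq b$ or $ya \leq b$ lies below all of $A$.
Hence $a \ld b$ and $b \rd a$ are the same as in $\m A$.
\end{proof}

For $0 \leq i \leq n$, let $e_i$ be the element of $A$ with $1$ in coordinate $i$ and $0$ elsewhere.

\begin{lemma}\label{l: inflation}
Let $p$ and $q$ be negative terms such that $\m B \in \V_q \setminus \V_p$, $\m C \in \V_p \setminus \V_q$ and $\m 2 \in \V_p \cap \V_q$.
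Let $\m R$ be $\m F_n(\m B,\m C)$ or $\m S_n(\m B,\m C)$.
Then $\m R$ satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B4)}, and the inequalities in \textup{(B3)} hold for the values of $p$ and $q$ at tuples from $A$.
\end{lemma}

\begin{proof}
Condition (B1) is clear.
The claim about (B3) holds because $\m A$ is a subalgebra, its factors $\m A_1,\dots,\m A_n$ are in $\V_p$, and its factors $\m A_0,\dots,\m A_{n-1}$ are in $\V_q$.

For (B2), note that $e_i$ commutes with the elements of $A$, and with $\bot$ and $\top$ in the flat case.
So let $y \in M$.
The element $ye_i$ is $0$ outside coordinate $i$, and if $i \geq 1$ then $(ye_i)_i=y_i=(e_i^+y)_i$.
Likewise $e_iy$ is $0$ outside coordinate $i+1$, and if $i<n$ then $(e_iy)_{i+1}=y_{i+1}=(ye_i^+)_{i+1}$.

For (B4), let $t=(1,\dots,1) \in M$.
Suppose that $1 \leq j \leq n-1$ and that $c \in A$ is negative with $c_{j-1} \neq 1$, and set $z=\lambda_t(c)$.
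Since $t0_A=0_M \leq ct$, we have $0_A \leq z \leq 1$, so $z \in A$.
From $tz \leq ct$ we get $z_j \leq c_{j-1}<1$ in $\m M_j$.
As $z_j \in \{0,1\}$, this gives $z_j=0$.
In the same way, if $c \in A$ is negative and $c_n \neq 1$, then $\rho_t(c)$ belongs to $A$ and has $0$ in coordinate $n-1$.

Since $\m B \notin \V_p$ and $\m C \notin \V_q$, there are a value $a \in A$ of $p$ with $a_0 \neq 1$ and a value $b \in A$ of $q$ with $b_n \neq 1$.
By the previous paragraph, $\lambda_t^{\,n-1}(a) \jn \rho_t(b)$ has $0$ in coordinate $n-1$.
So $\m R$ fails $J_{n-1}$, and (B4) follows from Theorem~\ref{t: Galatos}.
\end{proof}

\subsection{Joins with no finite basis}

For $r \geq 1$ and $s \geq 0$ with $r \neq s$, the identity $x^r \leq x^s$ is called \emph{knotted}.
We denote its variety by $\K_{r,s}$; it contains $\m 2$, and it is defined by the negative term $(x^r \ld x^s) \mt 1$.
The MacNeille completion of a member of $\K_{r,s}$ is again in $\K_{r,s}$ and contains that member as a subalgebra \cite{CGT, GJ}.
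So if two knotted varieties are incomparable, then each of them contains a complete algebra that is not in the other.

\begin{theorem}\label{t: flat}
If $s,s' \geq 2$ and the varieties $\K_{r,s}$ and $\K_{r',s'}$ are incomparable, then their join is not finitely based.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be the terms that define the two varieties, and choose complete algebras $\m B \in \V_q \setminus \V_p$ and $\m C \in \V_p \setminus \V_q$.
An element $x$ of $\m F_n(\m B,\m C)$ outside $A$ is either $\bot$ or satisfies $x^s=x^{s'}=\top$.
In both cases $p(x)=q(x)=1$.
By Lemma~\ref{l: inflation}, $\m F_n(\m B,\m C)$ is a bridge of length $n$ for every $n \geq 2$, and Lemma~\ref{l: bridge} applies.
\end{proof}

\begin{corollary}\label{c: main}
The join of the varieties defined by $x \leq x^2$ and by $x^3 \leq x^2$ is not finitely based.
Thus the finitely based varieties of residuated lattices are not closed under joins.
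\end{corollary}

\begin{proof}
The algebra $\Luk_3$ satisfies the second identity but not the first.
The residuated chain $0<1<c<c^2<c^3$, where $c^4=c^3$ and $0$ is absorbing, satisfies the first but not the second.
\end{proof}

The stacked algebra shows that neither integrality nor distributivity is a remedy.

\begin{theorem}\label{t: distributive}
The variety $\mathsf{DRL} \jn \mathsf{IRL}$ is not finitely based.
Neither is the join of the two integral varieties $\mathsf{DRL} \cap \mathsf{IRL}$ and $\K_{2,3} \cap \mathsf{IRL}$.
\end{theorem}

\begin{proof}
Let $f=x \mt (y \jn z)$ and $g=(x \mt y) \jn (x \mt z)$, so that $p=(g \rd f) \mt 1$ defines $\mathsf{DRL}$.
Let $\m B$ be a finite non-distributive lattice with a new top $1$ added, in which the product of any two elements other than $1$ is $0$.
This is a residuated lattice, and it belongs to $\mathsf{IRL} \cap \K_{2,3}$.

Let $\m C$ be any non-trivial complete residuated chain.
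We claim that every value of $p$ in $\m S_n(\m B,\m C)$ is above $e_1,\dots,e_n$.
For arguments in $A$ this holds because $\m A_1,\dots,\m A_n$ are distributive.
If all three arguments are in $M$, then $f$ and $g$ agree in the coordinates $2,\dots,n$, so $e_if \leq g$ for $i \geq 1$.
Otherwise one argument is above both of the others or below both of them, and then $f=g$.
This proves the claim.

For the first statement, let $q=(v \ld 1) \mt 1$ and let $\m C$ be the chain $0<1<c$ with $c^2=c$.
Then $q$ takes the value $1$ on $M$.
By Lemma~\ref{l: inflation}, $\m S_n(\m B,\m C)$ is a bridge for $(p,q)$, so Lemma~\ref{l: bridge} applies.

For the second statement, let $q=(v^2 \ld v^3) \mt 1$ and let $\m C$ be the chain $0<c^2<c<1$ with $c^3=0$.
Again $q$ takes the value $1$ on $M$, and $\m S_n(\m B,\m C)$ is a bridge for $(p,q)$.
This bridge is integral, so it remains a bridge when the term defining $\mathsf{IRL}$ is added as a meetand to both $p$ and $q$.
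\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely based joins}\label{s: positive}

Far from its ends, a bridge satisfies both axioms and still allows long sequences of conjugations.
This suggests looking at the intersection of the two varieties.

We say that a variety $\mathsf W$ has \emph{conjugation depth at most $\ell$} if, for every iterated conjugate $\gamma$ of depth $\ell+1$ with distinct new variables as conjugating elements, $\mathsf W$ satisfies an inequality
\begin{equation}\label{eq: depth}
\gamma_1(x) \cdots \gamma_r(x) \leq \gamma(x).
\end{equation}
Here $\gamma_1,\dots,\gamma_r$ are iterated conjugates of depth at most $\ell$, whose conjugating elements may be arbitrary terms.
If such an $\ell$ exists, then $\mathsf W$ has \emph{finite conjugation depth}.
This property passes to subvarieties.

\begin{lemma}\label{l: examples}
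Commutative varieties, varieties of lattice-ordered groups and finitely generated varieties have finite conjugation depth.
\end{lemma}

\begin{proof}
In the commutative case $x \mt 1$ is below each of its conjugates, so $\ell=0$ works.
In lattice-ordered groups $\rho_y=\lambda_{y^{-1}}$ and $\lambda_y \lambda_z=\lambda_{zy}$, so $\ell=1$ works.

Now let $\m R$ have $\ell+1$ elements, and let $\gamma$ have depth $\ell+1$.
An evaluation of $\gamma(x)$ in $\m R$ passes through $\ell+2$ successive values, two of which coincide.
So its result is unchanged when a suitable non-empty block of consecutive conjugations is deleted from $\gamma$.
Therefore $\m R$ satisfies \eqref{eq: depth}, where $\gamma_1,\dots,\gamma_r$ list all the results of such deletions.
\end{proof}

\begin{theorem}\label{t: positive}
If two finitely based varieties of residuated lattices have an intersection of finite conjugation depth, then their join is finitely based.
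\end{theorem}

\begin{proof}
Let the varieties be $\V_p$ and $\V_q$, and let $\V_p \cap \V_q$ have conjugation depth at most $\ell$.
For a residuated lattice $\m R$, let $P_j$ be the filter generated by the values in $\m R$ of the iterated conjugates of $p$ of depth $j$.
We define $Q_j$ in the same way from $q$.
Both sequences of filters are increasing.

For each of the finitely many forms of $\gamma$ we fix an inequality \eqref{eq: depth}, and we set
\[
g_\gamma=\big((\gamma_1(x) \cdots \gamma_r(x)) \ld \gamma(x)\big) \mt 1.
\]
Then $g_\gamma=1$ holds in $\V_p \cap \V_q$.
We apply Theorem~\ref{t: BT} to the free residuated lattice on countably many generators, with $X$ the set of all substitution instances of $p$ and $q$.
It shows that $g_\gamma$ is above a product of iterated conjugates of such instances, identically in all residuated lattices.
Hence there is a $d \geq \ell$ such that, in every $\m R$, every value of every $g_\gamma$ lies in the filter generated by $P_d \cup Q_d$.

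We claim that $J_{d+1}$ axiomatizes the join.
Let $\m R$ satisfy $J_{d+1}$.
Two applications of \eqref{eq: polar} show that
\begin{equation}\label{eq: orth}
b \jn c=1 \quad\text{for all } b \in P_{d+1} \text{ and } c \in Q_{d+1}.
\end{equation}

Let $b$ be one of the generators of $P_{d+1}$.
Then $b=\gamma(a)$, where $\gamma$ has depth $\ell+1$ and $a$ is a value of an iterated conjugate of $p$ of depth $d-\ell$.
We have $\gamma_1(a)\cdots\gamma_r(a)g_\gamma \leq b$, with $g_\gamma$ evaluated accordingly, and each $\gamma_i(a)$ is in $P_d$.
So $c_1 \cdots c_s \leq b$ for some $c_1,\dots,c_s \in P_d \cup Q_d$.
By \eqref{eq: polar},
\[
(b \jn c_1)\cdots(b \jn c_s) \leq b \jn c_1 \cdots c_s = b.
\]
A factor $b \jn c_i$ belongs to $P_d$ if $c_i \in P_d$, and by \eqref{eq: orth} it equals $1$ if $c_i \in Q_d$.
Thus $b \in P_d$.

We have shown that $P_{d+1}=P_d$.
By \eqref{eq: conj}, conjugation maps $P_d$ into $P_{d+1}$, so $P_j=P_d$ for all $j \geq d$.
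By symmetry, $Q_j=Q_d$ for all $j \geq d$.
Now \eqref{eq: orth} shows that $\m R$ satisfies every $J_j$, and Theorem~\ref{t: Galatos} gives $\m R \in \V_p \jn \V_q$.
\end{proof}

\begin{corollary}\label{c: positive}
Let $\V$ be a finitely based variety that is commutative, is finitely generated, or consists of lattice-ordered groups.
Then the join of $\V$ with any finitely based variety of residuated lattices is finitely based.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Knotted identities}\label{s: knotted}

We now treat the pairs of knotted identities that Theorem~\ref{t: flat} does not cover.
Note that $\K_{r,0}=\mathsf{IRL}$, since $x \leq (x \jn 1)^r$.
We call the identities $x \leq x^s$ with $s \geq 2$ \emph{contractive}.

\subsection{Two identities that are not contractive}

\begin{prop}\label{p: stacked}
If two knotted identities are not contractive and define incomparable varieties, then the join of these varieties is not finitely based.
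\end{prop}

\begin{proof}
A knotted identity that is not contractive is $x \leq 1$ or has the form $x^r \leq x^s$ with $r \geq 2$.
Every element $m \in M$ of a stacked algebra satisfies such an identity, because $m \leq 1$ and $m^2=0_M$.
So the proof of Theorem~\ref{t: flat} applies, with $\m S_n(\m B,\m C)$ in place of $\m F_n(\m B,\m C)$.
\end{proof}

\subsection{Contraction and mingle}

The intersection of $\K_{1,2}$ and $\K_{2,1}$ is the variety of idempotent residuated lattices.
So for this pair we need bridges that are idempotent away from their ends.
The construction below imitates the adjunction of a unit to a ring.

\begin{prop}\label{p: mingle}
For all $r,s \geq 2$, the variety $\K_{1,s} \jn \K_{r,1}$ is not finitely based.
\end{prop}

\begin{proof}
Fix $n \geq 2$.
Let $H$ be the set of all pairs $a=(S_a,T_a)$, where $S_a \subseteq \{0,\dots,n\}$ and $T_a \subseteq \{0,\dots,n+1\}$, such that $i \in S_a$ implies $i,i+1 \in T_a$.
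Under coordinatewise union and intersection, $H$ is a distributive lattice; we denote its bounds by $0_H$ and $1$.
Let $e_i=(\{i\},\{i,i+1\})$.
Then $e_i \leq a$ iff $i \in S_a$, so each $e_i$ is join-prime in $H$.

Let $N$ be the direct power of the chain $0<1<2$, with coordinates $0,\dots,n+1$.
For $x,y \in N$ we set $(xy)_j=0$ if $x_j=0$ or $y_j=0$, and otherwise
\[
(xy)_j=\begin{cases}
0 & \text{if } j=0,\\
x_j & \text{if } 1 \leq j \leq n,\\
2 & \text{if } j=n+1.
\end{cases}
\]
This multiplication is associative and preserves finite joins in each argument.

For $a \in H$, let $d_j(a)=2$ if $j \in T_a$ and $d_j(a)=0$ otherwise.
Let $c_j(a)=d_j(a)$, except that $c_j(a)=1$ when $1 \leq j \leq n$, $j \in T_a$ and $j-1 \notin S_a$.
The maps $c_j$ and $d_j$ are homomorphisms of bounded lattices, and they vanish at the same elements.
We let $H$, with meet as its multiplication, act on $N$ by
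\[
(ax)_j=\min(c_j(a),x_j), \qquad (xa)_j=\min(x_j,d_j(a)).
\]
These actions preserve finite joins in each argument and satisfy the laws \eqref{eq: bimodule}.
Moreover,
\[
a(xy)=(ax)y, \qquad (xa)y=x(ay), \qquad (xy)a=x(ya).
\]
Indeed, if $j \notin T_a$, then all six elements are $0$ in coordinate $j$.
If $j \in T_a$, then $a$ acts on coordinate $j$ as the identity, except possibly on the left when $1 \leq j \leq n$.
In that case it keeps non-zero entries non-zero, and the product of two non-zero entries is the first of them.

We order $R=H \times N$ coordinatewise and define
\[
(a,x)(b,y)=(a \mt b,\; ay \jn xb \jn xy).
\]
By the laws above, both bracketings of a product of three pairs expand to the same join.
The pair $(1,0)$ is an identity, $(0_H,0)$ is absorbing, and the multiplication distributes over binary joins.
So we obtain a finite residuated lattice $\m R$.
Its negative elements are the pairs $(a,0)$, which we identify with the elements of $H$.
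We show that $\m R$ is a bridge for $p=(v \ld v^s) \mt 1$ and $q=(v^r \ld v) \mt 1$.

Condition (B1) is clear.
For (B2), let $y=(a,x)$.
Each of $ye_i$ and $e_iy$ has first component $a \mt e_i$, and a second component that is below $x$ and is $0$ outside the coordinates $i$ and $i+1$.
On these two coordinates $e_i^+$ acts as the identity from both sides.
This gives (B2).

For (B3), let $k \geq 1$ and write $(a,x)^k=(a,x')$.
Then $x'$ is the join of all products of $k$ factors from $\{a,x\}$ in which $x$ occurs.
Since $ax \leq x$ and $xa \leq x$, we have $x^k \leq x' \leq x \jn x^2 \jn \dots \jn x^k$.
Therefore
\[
x'_0 \leq x_0, \qquad x'_j=x_j \ \ (1 \leq j \leq n), \qquad x'_{n+1} \geq x_{n+1}.
\]
So $y \leq y^s$ can fail only in coordinate $0$ of $N$, and $y^r \leq y$ can fail only in coordinate $n+1$.
Multiplication on the right by $e_i$ is decreasing; it annihilates coordinate $0$ if $i \geq 1$, and coordinate $n+1$ if $i \leq n-1$.
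Hence $ye_i \leq y^s$ for $i \geq 1$, and $y^re_i \leq y$ for $i \leq n-1$, which is (B3).

For (B4), let $[c]_j$ be the pair $(0_H,x)$, where $x$ has $c$ in coordinate $j$ and $0$ elsewhere.
We have $[1]_0\,e_0=[1]_0$, while $[1]_0^{\,s}$ is the bottom element; so $e_0 \nleq p([1]_0)$.
Also $[1]_{n+1}^{\,r}\,e_n=[2]_{n+1}$, so $e_n \nleq q([1]_{n+1})$.
Now let $1 \leq j \leq n$ and $t=[2]_j$, and suppose that $a \in H$ and $e_{j-1} \nleq a$.
Then $at \leq [1]_j$ and $te_j=t$, so $e_j \nleq \lambda_t(a)$.
Applying this for $j=1,\dots,n$, we find an iterated conjugate of $p([1]_0)$ that is not above $e_n$.
Since $e_n$ is join-prime in $H$, the join of this element with $q([1]_{n+1})$ is not $1$.
So $\m R$ fails $J_n$, which gives (B4).
Lemma~\ref{l: bridge} completes the proof.
\end{proof}

\subsection{Characterization}

\begin{theorem}\label{t: knotted}
The join of two knotted varieties is finitely based iff they are comparable, or one of them is $\mathsf{IRL}$ and the other is $\K_{1,s}$ for some $s \geq 2$.
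\end{theorem}

\begin{proof}
The join of comparable varieties is one of them.
In $\mathsf{IRL} \cap \K_{1,s}$ we have $x \leq x^s \leq x^2 \leq x$, and so $x \mt y=(x \mt y)^2 \leq xy \leq x \mt y$.
This intersection is therefore commutative, and the join is finitely based by Lemma~\ref{l: examples} and Theorem~\ref{t: positive}.

Conversely, consider two incomparable knotted varieties that do not form such a pair.
If neither identity is contractive, we use Proposition~\ref{p: stacked}.
Otherwise the varieties are $\K_{1,s}$ and $\K_{r',s'}$, with $s \geq 2$ and $s' \geq 1$.
If $s' \geq 2$ we use Theorem~\ref{t: flat}, and if $s'=1$ we use Proposition~\ref{p: mingle}.
\end{proof}

\begin{remark}\label{r: logic}
The algebraic models of the full Lambek calculus $\m{FL}$ carry one more constant $0$.
A constant has no effect on congruences, and Theorems~\ref{t: BT} and~\ref{t: Galatos} remain valid in its presence \cite{GJKO}.
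So does the proof of Theorem~\ref{t: positive}.
Each of our bridges remains a bridge when $0$ is interpreted as its least element, and it then satisfies $0 \leq x$.
We obtain the following statements about logics.
\begin{enumerate}
\item The intersection of $\m{FL_c}$ with the extension of $\m{FL}$ by mingle is not finitely axiomatizable. Neither is the intersection of $\m{FL_w}$ with distributive $\m{FL}$.
\item The finitely axiomatizable extensions of $\m{FL_w}$ are not closed under intersections.
\item The intersection of $\m{FL_w}$ and $\m{FL_c}$ is finitely axiomatizable. So is the intersection of $\m{FL_e}$ with any finitely axiomatizable axiomatic extension of $\m{FL}$.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability}\label{s: undecidable}

In this section we show that Theorem~\ref{t: knotted} has no effective extension to arbitrary identities.
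For a group $\m G$, let $\m M_{\m G}$ be the complete residuated lattice of height $3$ on $G \cup \{\bot,\top\}$, as in \cite{GZ}.
The elements of $G$ form an antichain, $\bot$ is absorbing, and $\top$ absorbs all elements other than $\bot$.

We set $u(x)=x(x \ld 1)$; this is a negative term.
It takes the value $1$ at the group elements of $\m M_{\m G}$.
In a flat algebra it takes the value $\bot$ at every element outside $A$, because $x \ld 1=\bot$ for $x \in M \cup \{\top\}$.
Let $\mathsf U$ be the variety defined by
\begin{equation}\label{eq: U}
(z \mt 1)^2=z \mt 1, \qquad u(x)\,x\,(z \mt 1)=u(x)\,(z \mt 1)\,x.
\end{equation}

\begin{theorem}\label{t: undecidable}
There is no algorithm that decides, given an identity, whether the join of $\mathsf U$ with the variety defined by that identity is finitely based.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem \cite{Boone, Novikov}, there is a finitely presented group $\m G$ with an undecidable word problem.
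By adding generators for the inverses, we present $\m G$ as a monoid, with generators $x_1,\dots,x_k$ and relations $w_1=1,\dots,w_l=1$, in such a way that every generator occurs in some $w_j$.
We treat the generators as variables and consider the negative term
\[
f=u(x_1)\cdots u(x_k) \cdot \prod_{j=1}^{l}\big(w_j \mt (w_j \ld 1) \mt 1\big).
\]
For a word $w$ in the generators, let $\mathsf W_w$ be the variety defined by $f \leq w$.
We show that $\mathsf W_w \jn \mathsf U$ is finitely based iff $w=1$ in $\m G$.

Assume that $w=1$ in $\m G$, and evaluate the variables in a member of $\mathsf U$.
By the first identity in \eqref{eq: U}, the product of two negative elements is their meet, so $ff=f=fu(x_i)$.
The second identity then gives
\[
fx_if=fu(x_i)x_if=fu(x_i)fx_i=fx_i,
\]
and by induction $fvf=fv$ for every word $v$.
From $f \leq w_j$ and $w_jf \leq 1$ we get $f=ff \leq fw_j=fw_jf \leq f$.
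Hence, for all words $v$ and $v'$,
\[
fvw_jv'=fvfw_jv'=fvfv'=fvv'.
\]
The word $w$ can be turned into the empty word by inserting and deleting the $w_j$'s, so $f=fw \leq w$.
Thus $\mathsf U \subseteq \mathsf W_w$, and the join is the finitely based variety $\mathsf W_w$.

Now assume that $w \neq 1$ in $\m G$.
The negative elements of $\m M_{\m G}$ are $\bot$ and $1$, so $\m M_{\m G} \in \mathsf U$.
At the generators of $\m G$ we have $f=1 \nleq w$, so $\m M_{\m G} \notin \mathsf W_w$.
On the other hand, $\Luk_3 \notin \mathsf U$, since $h^2 \neq h$.
In $\Luk_3$ we have $f=x_1\cdots x_kw_1\cdots w_l$, a product in which each variable occurs at least twice.
So either $f=0$, or all variables have the value $1$ and $w=1$.
Hence $\Luk_3 \in \mathsf W_w$.
The algebra $\m 2$ is a subalgebra of $\Luk_3$, and it belongs to both varieties.

Let $p=(f \ld w) \mt 1$.
Let $q$ be the meet of the two terms $(g \ld g') \mt (g' \ld g) \mt 1$, where $g=g'$ ranges over the identities in \eqref{eq: U}, written in disjoint variables.
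Then $\V_p=\mathsf W_w$ and $\V_q=\mathsf U$, and Lemma~\ref{l: inflation} applies to $\m F_n(\m M_{\m G},\Luk_3)$.
It remains to check (B3) at tuples that do not lie in $A$.

If some $x_i$ is outside $A$, then $u(x_i)=\bot$, so $f=\bot$ and $p=1$.
For $q$, note that $z \mt 1$ always belongs to $A \cup \{\bot\}$.
If $z \mt 1=\bot$, then both sides of the identity in question are $\bot$, and the same happens in the second identity if $x \notin A$.
The corresponding meetand of $q$ is then $1$, which is also its value at the tuple of $1$'s.
In all other cases, replacing $z$ by $z \mt 1$ moves the tuple into $A$ without changing the value of the meetand.
So every value of $p$ or $q$ is attained at a tuple from $A$, and (B3) holds.

Therefore $\m F_n(\m M_{\m G},\Luk_3)$ is a bridge for every $n \geq 2$.
By Lemma~\ref{l: bridge}, $\mathsf W_w \jn \mathsf U$ is not finitely based.
\end{proof}

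%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
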